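\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dm}{\,\mathrm{d}m}
\begin{document}

\title{\textit{On a singular minimizing problem and nested convex sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p>1$, let $\Omega\subset\mathbb{R}^N$ be a smooth bounded domain, and let
$\lambda_q(\Omega)$ be the infimum of $\Vert\nabla v\Vert_p^p$ over the functions
$v\in W_0^{1,p}(\Omega)$ with $\int_\Omega|v|^q\dx=1$. Ercole and Pereira showed that
$\lambda_q(\Omega)|\Omega|^{p/q}$ has a finite positive limit $\mu(\Omega)$ as $q\to0^+$,
that the rescaled minimizers converge to a H\"older continuous solution $u$ of
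$-\Delta_pu=\mu(\Omega)|\Omega|^{-1}u^{-1}$, and that the multiples of $u$ are the
extremals of a log-Sobolev type inequality. We give a short, self-contained proof of
this theorem. The minimizers are the points of least norm in a nested family of convex
sets, which accounts for their existence and strong convergence. The equation follows
from one-sided variations, and H\"older continuity from the comparison principle.
\end{abstract}

\section{Introduction}

Throughout, $1<p<\infty$, $p':=p/(p-1)$, and $\Omega$ is a bounded domain of
$\mathbb{R}^N$, $N\ge2$, with smooth boundary ($C^2$ suffices). We are concerned with
the behavior, as $q\to0^+$, of the minimizing problem
\begin{equation}
\lambda_q(\Omega):=\inf\left\{\Vert\nabla v\Vert_p^p:\ v\in W_0^{1,p}(\Omega),\
\int_\Omega|v|^q\dx=1\right\},\qquad 0<q<1. \label{lq}
\end{equation}

Anello, Faraci and Iannizzotto \cite{AFI} found a positive minimizer $u_q$ for
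(\ref{lq}). Ercole and Pereira \cite{EP} then proved that
\begin{equation}
\mu(\Omega):=\lim_{q\to0^+}\lambda_q(\Omega)|\Omega|^{p/q} \label{mu}
\end{equation}
is positive and finite, and that $|\Omega|^{1/q}u_q$ converges in $W_0^{1,p}(\Omega)$ to
a H\"older continuous solution $u$ of
\begin{equation}
-\Delta_pu=\lambda u^{-1}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\partial\Omega, \label{P}
\end{equation}
with $\lambda=\mu(\Omega)/|\Omega|$. They also identified the multiples of $u$ as the
extremals of the sharp inequality
\begin{equation}
\exp\left(\frac1{|\Omega|}\int_\Omega\log|v|^p\dx\right)\le
\mu(\Omega)^{-1}\Vert\nabla v\Vert_p^p,\qquad v\in W_0^{1,p}(\Omega). \label{LS}
\end{equation}
The full statement is Theorem \ref{main} below. It contains Theorems 8, 9 and 14 and
Corollaries 12 and 15 of the arXiv version of \cite{EP}.

The argument of \cite{EP} starts from the singular equation that \cite{AFI} provides for
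$u_q$. It bounds $\mu(\Omega)$ by building cones over star-shaped pieces of $\Omega$,
estimates $u_q$ pointwise and uniformly in $q$, passes to the limit in the equation
along a subsequence, and enlarges the class of test functions by density. H\"older
continuity is taken from a regularity theorem of Giacomoni, Schindler and Tak\'a\v{c}
\cite{GST}. The later treatment of the weighted fractional case in \cite{EP2} follows
the same plan, preceded by the approximation scheme of Boccardo and Orsina \cite{BO}.

In this paper we use no equation or pointwise estimate for $u_q$, no compact embedding
and no regularity theory. We observe instead that the sets
\[
\left\{v\in W_0^{1,p}(\Omega):\ v\ge0,\ \frac1{|\Omega|}\int_\Omega v^q\dx\ge1\right\}
\]
are closed and convex, and shrink to $\{v\ge0:\int_\Omega\log v\dx\ge0\}$ as $q\to0^+$.
By uniform convexity their points of least norm exist and converge, and this gives
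(\ref{mu}), (\ref{LS}) and the convergence of the minimizers at once. The equation is
then read off from (\ref{LS}). Finally, $u^{p'}$ is a subsolution of a torsion problem.
This controls $u$ near $\partial\Omega$, and comparison of $u$ with its translates
turns that control into H\"older continuity.

The individual devices are known. Convergence of projections onto nested convex sets
is classical; see Mosco \cite{Mosco} for the general theory. Ercole, Pereira and
Sanchis \cite{EPS} already replaced the cones by a function of the distance to the
boundary, and used concavity of the logarithm for a related problem with the H\"older
seminorm. Direct minimization with a logarithmic term appears, for another operator, in
\cite{AV}. The passage from one-sided variations to an equation is a form of the
truncation argument of Sun, Wu and Long \cite{SWL}. The level set estimate (which goes
back to \cite{LU}) and the lower bound in Lemma \ref{bounds} follow ideas used in
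\cite{EP}. Working with powers of the solution is customary for singular equations
\cite{LM,BO}, and comparison with translates comes from the Hilbert--Haar theory
\cite[Chapter 1]{Giusti}. Our contribution is the short route obtained by combining
them. The H\"older exponent we get, $1-1/p$, is explicit but not optimal; finer results
can be found in \cite{GKS,Le}.

\section{Preliminaries}

We write $X:=W_0^{1,p}(\Omega)$, $\Vert v\Vert:=\Vert\nabla v\Vert_p$,
$a(\xi):=|\xi|^{p-2}\xi$ and $\delta(x):=\operatorname{dist}(x,\mathbb{R}^N\setminus\Omega)$.
Pointwise relations between measurable functions are meant almost everywhere.
Besides the chain and product rules, we rely on three textbook facts.
\begin{itemize}
\item The space $(X,\Vert\cdot\Vert)$ is uniformly convex. In particular, each nonempty
closed convex subset has exactly one point of least norm.
\item Extension by zero identifies $X$ with the functions of $W^{1,p}(\mathbb{R}^N)$
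that vanish outside $\Omega$.
\item Sobolev's inequality $\Vert v\Vert_{N/(N-1)}\le S\Vert\nabla v\Vert_1$ holds on
$X$, with $S=S(N)$.
\end{itemize}

Let $\mathrm{d}m:=|\Omega|^{-1}\mathrm{d}x$ and, for $v\in L^1(\Omega)$,
\[
M_q(v):=\left(\int_\Omega|v|^q\dm\right)^{1/q}\quad(0<q\le1),\qquad
M_0(v):=\exp\left(\int_\Omega\log|v|\dm\right),
\]
with $e^{-\infty}=0$. These means satisfy
\begin{equation}
M_q(v)\downarrow M_0(v)\quad\text{as }q\downarrow0. \label{means}
\end{equation}
Indeed, $q\mapsto M_q(v)$ is nondecreasing on $[0,1]$ by Jensen's inequality. Moreover,
$\log M_q(v)\le\int_\Omega q^{-1}(|v|^q-1)\dm$, and this integrand decreases to
$\log|v|$, so that monotone convergence applies.

We use the weak comparison principle in the following form.

\begin{lemma}\label{comp}
Let $f,g\in W^{1,p}(\Omega)$ and suppose that $w:=(f-g)_+\in X$. If
\[
\int_\Omega a(\nabla f)\cdot\nabla w\dx\le\int_\Omega a(\nabla g)\cdot\nabla w\dx,
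\]
then $f\le g$.
\end{lemma}

\begin{proof}
The hypothesis says that
$\int_{\{f>g\}}(a(\nabla f)-a(\nabla g))\cdot(\nabla f-\nabla g)\dx\le0$. Since $a$ is
strictly monotone, $\nabla w=0$, and so $w=0$.
\end{proof}

Let $\phi_p\in X$ be the torsion function, that is, the weak solution of
$-\Delta_p\phi_p=1$. It is well known that, for some constant $L$,
\begin{equation}
\operatorname*{ess\,inf}_K\phi_p>0\ \text{ for every compact }K\subset\Omega,
\qquad \phi_p\le L\delta. \label{tors}
\end{equation}
(Both facts follow from Lemma \ref{comp}. First, $\phi_p$ is nonnegative, and hence lies
above the torsion function $c_{N,p}(r^{p'}-|x-z|^{p'})$ of any ball
$B_r(z)\subset\Omega$. Next, each $\xi\in\partial\Omega$ is touched by an exterior ball
$B_r(y)$ of a fixed radius. With $k=N/(p-1)$, the function $b=C(r^{-k}-|x-y|^{-k})$
satisfies $-\Delta_pb=p(Ck)^{p-1}|x-y|^{-N-p}\ge1$ in $\Omega$, for a large $C$
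independent of $\xi$. Thus $\phi_p\le b\le L|x-\xi|$, and we let $\xi$ run through a
countable dense subset of $\partial\Omega$.)

Given $\lambda>0$, we call $u\in X$ a \emph{solution} of (\ref{P}) if $u>0$ and, for
every $v\in X$, the quotient $v/u$ is integrable and
\begin{equation}
\int_\Omega a(\nabla u)\cdot\nabla v\dx=\lambda\int_\Omega\frac vu\dx. \label{weak}
\end{equation}
There is at most one solution, by Lemma \ref{comp}, because $1/t$ is decreasing. The
next lemma and (\ref{tors}) show that a solution is locally bounded away from zero,
as the definition in \cite{EP} also requires.

\begin{lemma}\label{bounds}
A solution $u$ of (\ref{P}) satisfies
$\Vert u\Vert_\infty\le(N+1)S\lambda^{1/p}|\Omega|^{1/N}$ and
\begin{equation}
\left(\lambda/\Vert u\Vert_\infty\right)^{1/(p-1)}\phi_p\le u\le
\lambda^{1/p}(p'\phi_p)^{1/p'}. \label{two}
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge0$ put $E_t:=\{u>t\}$ and
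$F(t):=\int_\Omega(u-t)_+\dx=\int_t^\infty|E_s|\,\mathrm{d}s$. The choice $v=(u-t)_+$ in
(\ref{weak}) gives $\int_{E_t}|\nabla u|^p\dx\le\lambda|E_t|$. By the inequalities of
H\"older and Sobolev,
\[
F(t)\le S|E_t|^{1/N}\int_{E_t}|\nabla u|\dx\le\kappa|E_t|^{1+1/N},\qquad
\kappa:=S\lambda^{1/p}.
\]
Since $F'=-|E_t|$, we get $(N+1)(F^{1/(N+1)})'\le-\kappa^{-N/(N+1)}$ almost everywhere
on the interval $[0,\Vert u\Vert_\infty)$, where $F>0$. Integration gives
\[
\Vert u\Vert_\infty\le(N+1)\kappa^{N/(N+1)}F(0)^{1/(N+1)}\le(N+1)\kappa|\Omega|^{1/N}.
\]

As $-\Delta_pu\ge\lambda/\Vert u\Vert_\infty$, Lemma \ref{comp} yields the lower bound in
(\ref{two}). For the upper bound, note that $U:=u^{p'}/p'$ belongs to
$X\cap L^\infty(\Omega)$ and that $a(\nabla U)=u\,a(\nabla u)$. Let
$w:=(U-\lambda^{1/(p-1)}\phi_p)_+$, also in $X\cap L^\infty(\Omega)$. Taking $v=uw$ in
(\ref{weak}), we find
\[
\int_\Omega a(\nabla U)\cdot\nabla w\dx=\int_\Omega(\lambda-|\nabla u|^p)w\dx
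\le\lambda\int_\Omega w\dx.
\]
Hence $U\le\lambda^{1/(p-1)}\phi_p$ by Lemma \ref{comp}, as required.
\end{proof}

\begin{lemma}\label{holder}
A solution $u$ of (\ref{P}), extended by zero, belongs to $C^{0,\alpha}(\mathbb{R}^N)$
with $\alpha=1-1/p$.
\end{lemma}

\begin{proof}
By (\ref{tors}) and (\ref{two}), $u\le H\delta^\alpha$ in $\mathbb{R}^N$ for some constant
$H$. Fix $h\in\mathbb{R}^N$ and set
\[
f:=u(\cdot+h),\qquad g:=u+H|h|^\alpha,\qquad w:=(f-g)_+\in W^{1,p}(\mathbb{R}^N).
\]
The function $w$ vanishes outside $\Omega-h$, where $f=0$. It also vanishes outside
$\Omega$, where $\delta(\cdot+h)\le|h|$ and so $f\le H|h|^\alpha$. Thus both
$w(\cdot-h)$ and $w$ are admissible in (\ref{weak}). Since $f>u>0$ on $\{w>0\}$,
\[
\int_\Omega a(\nabla f)\cdot\nabla w\dx=\lambda\int_{\{w>0\}}\frac wf\dx
\le\lambda\int_{\{w>0\}}\frac wu\dx=\int_\Omega a(\nabla g)\cdot\nabla w\dx.
\]
Lemma \ref{comp} gives $w=0$. So, for each $h$, we have $u(x+h)-u(x)\le H|h|^\alpha$ for
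almost every $x$. The mollifications of $u$ satisfy this for all $x$ and $h$, and the
conclusion follows.
\end{proof}

\section{The main results}

The constraint set of \cite{EP} is
$\mathcal{M}(\Omega):=\{v\in X:\lim_{q\to0^+}M_q(v)=1\}$. By (\ref{means}),
\[
\mathcal{M}(\Omega)=\{v\in X:M_0(v)=1\}=\left\{v\in X:\int_\Omega\log|v|\dx=0\right\}.
\]

\begin{theorem}[Ercole--Pereira]\label{main}
For each $q\in(0,1)$, problem (\ref{lq}) has a unique nonnegative minimizer $u_q$. The
limit $\mu=\mu(\Omega)$ in (\ref{mu}) exists and lies in $(0,\infty)$. Moreover, there is
$u\in\mathcal{M}(\Omega)\cap C^{0,1-1/p}(\overline\Omega)$, positive in $\Omega$ and zero on
$\partial\Omega$, with the following properties:
\begin{enumerate}
\item[(a)] $|\Omega|^{1/q}u_q\to u$ in $W_0^{1,p}(\Omega)$ as $q\to0^+$;
\item[(b)] $\mu=\Vert\nabla u\Vert_p^p=\min\{\Vert\nabla v\Vert_p^p:v\in\mathcal{M}(\Omega)\}$
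and $\int_\Omega\log u\dx=0$;
\item[(c)] $u$ is the solution of (\ref{P}) with $\lambda=\mu/|\Omega|$;
\item[(d)] $0<A\mu^{1/p}\phi_p\le u\le B\mu^{1/p}$ in $\Omega$, where $A,B>0$ depend only
on $N$, $p$ and $|\Omega|$;
\item[(e)] inequality (\ref{LS}) holds, with equality exactly for the scalar multiples
of $u$. In particular, its constant is optimal, and $\pm u$ are the only minimizers
in (b).
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the minimizers.} For $0\le q<1$ let
\[
\mathcal{C}_q:=\{v\in X:\ v\ge0,\ M_q(v)\ge1\}.
\]
If $q>0$, this set is convex because $t^q$ is concave. It is closed because
$|\int_\Omega(v^q-w^q)\dm|\le M_1(v-w)^q$ for $v,w\ge0$. By (\ref{means}), the sets
$\mathcal{C}_q$ decrease to $\mathcal{C}_0$ as $q\downarrow0$, so $\mathcal{C}_0$ is closed
and convex too. The smoothness of $\partial\Omega$ gives $|\Omega\cap\{\delta<t\}|\le Ct$.
Hence $\log\delta\in L^1(\Omega)$, and $\delta/M_0(\delta)$ belongs to all these sets.

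Let $w_q\ne0$ be the point of least norm in $\mathcal{C}_q$. Then $M_q(w_q)=1$, as
otherwise we could scale $w_q$ down. Whenever $v\in X$ and $M_q(v)>0$, the function
$|v|/M_q(v)$ is in $\mathcal{C}_q$. Therefore, for every $v\in X$,
\begin{equation}
\Vert w_q\Vert\,M_q(v)\le\Vert v\Vert,\quad\text{with equality if and only if }
|v|=M_q(v)w_q \label{key}
\end{equation}
(the case $M_q(v)=0$ being trivial). For $q>0$ this says that
$\lambda_q(\Omega)|\Omega|^{p/q}=\Vert w_q\Vert^p$ and that $u_q:=|\Omega|^{-1/q}w_q$ is the
only nonnegative minimizer of (\ref{lq}). We define $u:=w_0$.

\smallskip
\emph{Step 2: convergence.} Since the sets are nested, $\Vert w_q\Vert$ increases, as
$q\downarrow0$, to a limit $\ell\in(0,\Vert u\Vert]$. If $0<r<q$, then
$(w_q+w_r)/2\in\mathcal{C}_q$, so that
\[
\Vert w_q\Vert\le\left\Vert\frac{w_q+w_r}2\right\Vert\le\ell.
\]
By uniform convexity, $\Vert w_q-w_r\Vert\to0$ as $q,r\to0^+$. The limit of $w_q$ lies in
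every $\mathcal{C}_q$ with $q>0$, hence in $\mathcal{C}_0$, and its norm is
$\ell\le\Vert u\Vert$. It must therefore be $u$. This proves (a) and shows that
$\mu=\Vert u\Vert^p\in(0,\infty)$. Now (b) and (\ref{LS}) follow from $M_0(u)=1$ and
(\ref{key}) with $q=0$. In particular, $\log u$ is integrable and $u>0$ almost everywhere.

\smallskip
\emph{Step 3: the equation.} For $0\le v\in X$ and $t>0$, (\ref{key}) gives
\[
\int_\Omega\log\left(1+\frac{tv}u\right)\dm=\log M_0(u+tv)\le
\log\frac{\Vert u+tv\Vert}{\Vert u\Vert}.
\]
Divide by $t$ and let $t\to0^+$. By Fatou's lemma, with $\lambda:=\mu/|\Omega|$,
\[
\lambda\int_\Omega\frac vu\dx\le\int_\Omega a(\nabla u)\cdot\nabla v\dx.
\]
Splitting into positive and negative parts, we see that $v/u$ is integrable for every
$v\in X$. The linear functional
\[
T(v):=\int_\Omega a(\nabla u)\cdot\nabla v\dx-\lambda\int_\Omega\frac vu\dx
\]
is thus defined on $X$ and is nonnegative on nonnegative functions. Also,
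$T(u)=\mu-\lambda|\Omega|=0$. Consequently, for any $v\in X$ and $k>0$,
\begin{align*}
T(v)=T(v-ku)\le T\big((v-ku)_+\big)
&\le\int_{\{v>ku\}}a(\nabla u)\cdot(\nabla v-k\nabla u)\dx\\
&\le\int_{\{v>ku\}}|\nabla u|^{p-1}|\nabla v|\dx.
\end{align*}
The last integral tends to $0$ as $k\to\infty$, because $u>0$ almost everywhere. Hence
$T(v)\le0$, and replacing $v$ by $-v$ gives $T(v)=0$. This is (c).

\smallskip
\emph{Step 4: bounds and extremals.} Lemma \ref{bounds} gives (d) with
\[
B=(N+1)S|\Omega|^{1/N-1/p},\qquad A=(B|\Omega|)^{-1/(p-1)}.
\]
By Lemma \ref{holder}, $u$ is H\"older continuous and vanishes on $\partial\Omega$. By (d)
and (\ref{tors}), it is positive at every point of $\Omega$.

Multiples of $u$ give equality in (\ref{LS}). Conversely, if $v\ne0$ gives equality,
then $|v|=cu$ for some $c>0$, by (\ref{key}). The quotient $v/u$ belongs to
$W^{1,p}_{\mathrm{loc}}(\Omega)$ and takes only the values $\pm c$. The gradient of a
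Sobolev function vanishes almost everywhere on each level set, so $\nabla(v/u)=0$. As
$\Omega$ is connected, $v/u$ is constant, and (e) is proved.
\end{proof}

\begin{remark}
The last paragraph replaces Lemma 13 in the arXiv version of \cite{EP}. The argument
there treats a multiple of $v_+$ as an element of $\mathcal{M}(\Omega)$, although
$M_0(v_+)=0$ when $v$ changes sign.
\end{remark}

\subsection{The energy functional}

The description in \cite{EP} of the minimizers of
\[
J_\lambda(v):=\frac1p\Vert\nabla v\Vert_p^p-\lambda\int_\Omega\log|v|\dx\in(-\infty,\infty],
\qquad v\in X,
\]
is a direct consequence of Theorem \ref{main}.

\begin{corollary}
Let $\lambda>0$ and $s_\lambda:=(\lambda|\Omega|/\mu)^{1/p}$. Then $s_\lambda u$ is the
solution of (\ref{P}), and $J_\lambda$ has exactly two minimizers, $\pm s_\lambda u$. Its
minimum is $\frac{\lambda|\Omega|}p\left(1-\log\frac{\lambda|\Omega|}\mu\right)$.
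\end{corollary}

\begin{proof}
The first claim follows from (c) by scaling. If $J_\lambda(v)<\infty$, then $s:=M_0(v)>0$,
and (e) gives $J_\lambda(v)\ge\mu s^p/p-\lambda|\Omega|\log s$, with equality exactly when
$v=\pm su$. The right-hand side is least at $s=s_\lambda$, and only there.
\end{proof}

\end{document}
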